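\documentclass[11pt,fleqn,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\rD}{\mathrm D}
\newcommand{\rE}{\mathrm E}
\newcommand{\rG}{\mathrm G}
\newcommand{\rL}{\mathrm L}
\newcommand{\rM}{\mathrm M}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

\par\noindent{\LARGE\bf
Point symmetries of the heat equation\\ from a single identity
\par}

\vspace{6mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
We give a short self-contained proof of the Koval--Popovych description
of all point symmetries of the (1+1)-dimensional linear heat equation.
Nothing is assumed about the form of the transformations.
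We apply the heat operator to the relation between a function and its transform
and test the result on polynomial solutions of degree at most four.
This yields all the determining equations together with their sufficiency.
Their integration amounts to observing that two functions of time have zero second derivatives.
The proof involves neither the equivalence groupoid of a class of equations,
nor explicit formulas for transformed derivatives, nor the Schwarzian derivative.
We also recover the two connected components of the symmetry pseudogroup
and add a brief derivation of the generalized symmetries.
}\par\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The symmetries of the linear heat equation
\begin{gather}\label{eq:Heat}
u_t=u_{xx}
\end{gather}
have been studied since the nineteenth century.
Its infinitesimal point symmetries were found by Lie~\cite{lie1881},
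and the transformation inverting time is due to Appell~\cite{appe1892}.
For the analogous group of the free Schr\"odinger equation, see~\cite{nied1972}.
The infinitesimal computation is a textbook example \cite[Example~2.41]{olve1993},
but it cannot show that no further, discrete, symmetries exist.
For that one has to examine an arbitrary local diffeomorphism of the space with coordinates $(t,x,u)$.

Refining a representation from~\cite{opan2022}, Koval and Popovych \cite[Theorem~2]{kova2023}
described the entire point symmetry pseudogroup~$G$ of~\eqref{eq:Heat}
and deduced that it has two connected components.
Their proof has two stages.
The first is the description of all point transformations
between linear second-order evolution equations, which is imported from \cite[Lemma~1]{popo2008}.
The proof of that lemma refers in turn to~\cite{king1998} for the fact that the new time depends only on~$t$,
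and to~\cite{popo2004,prok2005} for the facts that the new space variable does not involve~$u$
and that the new dependent variable is affine in~$u$.
At the second stage, the remaining constraints are reduced to three ordinary differential equations,
the first of which is the third-order Schwarzian equation.
These are integrated successively, and a sign is absorbed by renormalizing the constants.

G\"ung\"or \cite[Corollary~2.1]{gung2022} obtained the same formulas, up to adding solutions,
from a theorem on a class of diffusion equations, again through the Schwarzian equation.
In potential theory, Leutwiler~\cite{leut1988} and Shimomura~\cite{shim2000} determined,
in any space dimension, the caloric morphisms,
that is, the maps $u\mapsto\varphi\cdot(u\circ\psi)$ that preserve solutions of the heat equation.
In that setting, preservation of fibers and linearity in~$u$ are part of the definition,
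whereas for point symmetries they have to be proved.

We replace both stages by one short argument, which uses only the chain rule and the implicit function theorem.
The key observation is that the heat operator, applied to $F(t,x,f(t,x))$ with a solution~$f$,
gives an expression containing neither~$f_t$ nor~$f_{xx}$.
We therefore apply this operator directly to the relation between a solution and its image,
without solving for the derivatives of the image.
Three free parameters of a polynomial solution then give the determining equations one after another.
In the integration, the basic unknown is the scale factor of the space variable rather than the new time.
It turns out to be an affine function of~$t$.

The theorem is that of~\cite{kova2023}, and the individual devices are classical.
The argument is a version of the direct method, cf.~\cite{king1998}.
The cancellation just mentioned is the one behind It\^o's formula,
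and testing with polynomial solutions is familiar from the theory of harmonic and caloric morphisms.
The substitution $T_t=a^{-2}$ is the standard linearization of the Schwarzian equation,
and the compatibility condition for the multiplier of~$u$ is the Hopf--Cole computation.
Our contribution is their arrangement into a complete short proof.

The determining equations are derived in Section~\ref{sec:DetEqs} and solved in Section~\ref{sec:Group}.
Section~\ref{sec:GenSyms} is an independent supplement on generalized symmetries,
and Section~\ref{sec:Conclusion} compares the proof with the original one.

\section{Determining equations}\label{sec:DetEqs}

All functions are smooth and all considerations are local.
A \emph{point transformation} is a local diffeomorphism
\[
\Phi\colon\quad \tilde t=T(t,x,u),\quad \tilde x=X(t,x,u),\quad \tilde u=U(t,x,u),
\]
which we consider on a product of three intervals.
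We call functions $f(t,x)$ and $\tilde f(\tilde t,\tilde x)$ \emph{related}
if $\Phi$ maps the graph of~$f$ onto that of~$\tilde f$, so that
\begin{gather}\label{eq:Related}
U(t,x,f)=\tilde f\big(T(t,x,f),X(t,x,f)\big).
\end{gather}
The transformation~$\Phi$ is a \emph{point symmetry} of~\eqref{eq:Heat}
if, in every related pair, $f$ is a solution exactly when $\tilde f$ is.

Denote $\rL:=\p_t-\p_x^2$ and $\tilde\rL:=\p_{\tilde t}-\p_{\tilde x}^2$.
For a function $F(t,x,u)$ and a real parameter~$p$, set
\[
\rD F:=F_x+pF_u,\qquad
\rE F:=F_t-F_{xx}-2pF_{xu}-p^2F_{uu}.
\]
The chain rule gives $\p_x\big(F(t,x,f)\big)=\rD F$ and $\rL\big(F(t,x,f)\big)=\rE F+F_u\,\rL f$,
where the right-hand sides are evaluated at $u=f$, $p=f_x$.
Applying $\p_x$ and~$\rL$ to~\eqref{eq:Related}, we thus obtain
\begin{gather}
\rD U=\tilde f_{\tilde t}\,\rD T+\tilde f_{\tilde x}\,\rD X,\label{eq:First}\\[.5ex]
\begin{split}
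&\rE U+(U_u-\tilde f_{\tilde t}T_u-\tilde f_{\tilde x}X_u)\,\rL f\\
&\qquad=\tilde f_{\tilde t}\,\rE T+\tilde f_{\tilde x}\,\rE X
-\tilde f_{\tilde t\tilde t}(\rD T)^2-2\tilde f_{\tilde t\tilde x}(\rD T)(\rD X)-\tilde f_{\tilde x\tilde x}(\rD X)^2.
\end{split}\label{eq:Second}
\end{gather}

\begin{proposition}\label{prop:DetEqs}
A point transformation~$\Phi$ is a symmetry of~\eqref{eq:Heat} if and only if
\begin{gather}\label{eq:DetTX}
T=T(t),\quad X=X(t,x),\quad X_x^{\,2}=T_t
\end{gather}
and, identically in $(t,x,u,p)$,
\begin{gather}\label{eq:DetU}
\rE U+v\,\rD U=0,\quad\text{where}\quad v:=-X_t/X_x.
\end{gather}
\end{proposition}

\begin{proof}
Let $\Phi$ be a symmetry. Fix a point~$z$ and write $\Phi(z)=(\tilde t_0,\tilde x_0,\tilde u_0)$.
Consider a plane ${\rm d}u=q\,{\rm d}t+p\,{\rm d}x$ at~$z$ whose image under~${\rm d}\Phi$ is not vertical,
and write this image as ${\rm d}\tilde u=\tilde q\,{\rm d}\tilde t+\tilde p\,{\rm d}\tilde x$.
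Only the planes containing the vector $({\rm d}\Phi)^{-1}\p_{\tilde u}$ are excluded,
so $(q,p)$ ranges over a nonempty open set.
With $\tau:=\tilde t-\tilde t_0$ and $\xi:=\tilde x-\tilde x_0$, the polynomial
\[
\tilde f=\tilde u_0+\tilde p\,\xi+\tilde q\big(\tau+\tfrac12\xi^2\big)+c\big(\tau^2+\tau\xi^2+\tfrac1{12}\xi^4\big)
\]
solves the heat equation for any constant~$c$, and its graph is tangent to the image plane.
The preimage of this graph is tangent to the original plane.
Near~$z$ it is therefore the graph of a function~$f$ with $f_x=p$ at~$z$, and $\rL f=0$ because $\Phi$ is a symmetry.
At the point~$z$, the identities~\eqref{eq:First} and~\eqref{eq:Second} become
\begin{gather}\label{eq:Test}
\rD U=\tilde q\,\rD T+\tilde p\,\rD X,\qquad
\rE U=\tilde p\,\rE X+\tilde q\big(\rE T-(\rD X)^2\big)-2c(\rD T)^2.
\end{gather}

First we vary~$c$. It occurs only in the last term, so $\rD T=T_x+pT_u=0$ for an open set of values of~$p$.
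Since $z$ is arbitrary, $T=T(t)$, and hence $\rE T=T_t$.

Next we vary~$q$ with $p$ fixed.
We have $\rD X\ne0$, since otherwise $\rD T=\rD X=\rD U=0$ and ${\rm d}\Phi$ would annihilate $\p_x+p\p_u$.
So the first equation in~\eqref{eq:Test} shows that $\tilde p$ stays fixed.
Distinct planes have distinct images, and thus $\tilde q$ does change.
The second equation now forces $(X_x+pX_u)^2=T_t$ for an open set of values of~$p$.
This proves~\eqref{eq:DetTX}.

Finally, let $\Phi$ be any point transformation satisfying~\eqref{eq:DetTX}.
Its Jacobian $T_tX_xU_u$ does not vanish, and $X_{xx}=0$.
By~\eqref{eq:First}, $\tilde f_{\tilde x}\,\rE X=\tilde f_{\tilde x}X_t=-v\,\rD U$,
and~\eqref{eq:Second} reduces to
\[
T_t\,\tilde\rL\tilde f=U_u\,\rL f+\rE U+v\,\rD U.
\]
If~\eqref{eq:DetU} holds, then $\Phi$ is therefore a symmetry.
Conversely, if $\Phi$ is a symmetry, then the above test solutions give~\eqref{eq:DetU}
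at each point for an open set of values of~$p$, and hence for all~$p$.
\end{proof}

\section{Point symmetry pseudogroup}\label{sec:Group}

\begin{theorem}[{\cite[Theorem~2]{kova2023}}]\label{thm:Main}
A point transformation belongs to the point symmetry pseudogroup~$G$ of~\eqref{eq:Heat}
if and only if it is locally given by
\begin{gather}\label{eq:Group}
\begin{split}
&\tilde t=\frac{\alpha t+\beta}{\gamma t+\delta},\quad
\tilde x=\frac{x+\lambda_1t+\lambda_0}{\gamma t+\delta},\\[.5ex]
&\tilde u=\sigma\sqrt{|\gamma t+\delta|}\,
\exp\!\left(\frac{\gamma(x+\lambda_1t+\lambda_0)^2}{4(\gamma t+\delta)}-\frac{\lambda_1}2x-\frac{\lambda_1^2}4t\right)
\big(u+h(t,x)\big)
\end{split}
\end{gather}
for a solution~$h$ of~\eqref{eq:Heat} and real constants satisfying $\alpha\delta-\beta\gamma=1$ and $\sigma\ne0$.
\end{theorem}

\begin{proof}
We solve the equations of Proposition~\ref{prop:DetEqs}.
The conditions~\eqref{eq:DetTX} say that
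\[
X=\frac{x+b}a,\quad T'=\frac1{a^2},\quad\text{and then}\quad v=a'X-b',
\]
where $T$, $a\ne0$ and~$b$ are functions of~$t$.
The equation~\eqref{eq:DetU} reads
\[
(U_t+vU_x-U_{xx})+p\,(vU_u-2U_{xu})-p^2U_{uu}=0.
\]
The coefficient of~$p^2$ vanishes exactly when $U=\pm{\rm e}^W(u+h)$ with functions $W$ and~$h$ of~$(t,x)$.
The coefficient of~$p$ then gives $v=2W_x$, after which the first bracket equals
$\pm{\rm e}^W\big((W_t+W_x^2-W_{xx})(u+h)+\rL h\big)$.
Thus,~\eqref{eq:DetU} is equivalent to this form of~$U$ together with
\begin{gather}\label{eq:W}
W_x=\tfrac12v,\quad W_t=\tfrac12v_x-\tfrac14v^2,\quad \rL h=0.
\end{gather}

Since $v_{xx}=0$ and $X_t+vX_x=0$, the equality $W_{xt}=W_{tx}$ takes the form
\[
0=v_t+vv_x=a''X-b''.
\]
As $X_x\ne0$, this means that $a''=b''=0$, i.e., $a=\gamma t+\delta$ and $b=\lambda_1t+\lambda_0$.
The antiderivatives of~$a^{-2}$ are precisely the functions $(\alpha t+\beta)/(\gamma t+\delta)$ with $\alpha\delta-\beta\gamma=1$.
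The system~\eqref{eq:W} determines~$W$ up to an additive constant, and its solution is
\[
W=\tfrac12\ln|a|+\tfrac14\gamma aX^2-\tfrac12\lambda_1x-\tfrac14\lambda_1^2t+{\rm const}.
\]
Indeed, using $X_x=1/a$, $X_t=-v/a$ and $\lambda_1=\gamma X-v$, we find $W_x=\frac12v$ and
\[
W_t=\frac\gamma{2a}+\frac{\gamma^2X^2}4-\frac{\gamma Xv}2-\frac{(\gamma X-v)^2}4=\frac{v_x}2-\frac{v^2}4.
\]
With $\sigma:=\pm{\rm e}^{\rm const}$, this is~\eqref{eq:Group}.
Conversely, each map~\eqref{eq:Group} has nonzero Jacobian wherever $\gamma t+\delta\ne0$,
and we have just seen that it satisfies~\eqref{eq:DetTX} and~\eqref{eq:W}.
It is therefore a symmetry.
\end{proof}

\begin{remark}
The necessity part used only that preimages of solutions are solutions,
whereas the sufficiency part gave preservation of solutions in both directions.
Applying this to~$\Phi^{-1}$, we see that requiring only that $\Phi$ map solutions to solutions
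defines the same pseudogroup~$G$.
\end{remark}

To speak of connected components, we adopt the convention of \cite[Section~3]{kova2023}.
A transformation~\eqref{eq:Group} is considered wherever $h$ is defined and $\gamma t+\delta\ne0$,
and compositions are extended by continuity to such domains.
A family of transformations is continuous if its constants and its function~$h$ vary continuously.

\begin{corollary}[{\cite[Corollary~4]{kova2023}}]
The pseudogroup~$G$ has two connected components, $\sigma>0$ and $\sigma<0$,
which are interchanged by the involution $(t,x,u)\mapsto(t,x,-u)$.
The quotient of~$G$ by its identity component is isomorphic to~$\mathbb Z_2$.
\end{corollary}

\begin{proof}
The sign of~$\sigma$ is the sign of~$U_u$.
It is constant in continuous families and multiplicative under composition.
A transformation with $\sigma>0$ is joined to the identity
by scaling~$h$ to zero and then moving the constants within the connected set
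${\rm SL}(2,\mathbb R)\times\mathbb R^2\times\mathbb R_{>0}$.
Composition with the involution changes the sign of~$\sigma$.
\end{proof}

\section{Generalized symmetries}\label{sec:GenSyms}

The generalized symmetries of~\eqref{eq:Heat} are obtained in \cite[Section~6]{kova2023}
from a dimension count and the Shapovalov--Shirokov theorem~\cite{shap1992}.
Both can be avoided by the classical descent on the order, cf.\ \cite[Section~4.4.2]{boch1999}.
Let $u_k$ stand for $\p_x^ku$, and put
\[
\rD_x:=\p_x+\sum_{k\geqslant0}u_{k+1}\p_{u_k},\quad
\rD_t:=\p_t+\sum_{k\geqslant0}u_{k+2}\p_{u_k},\quad
\rM:=\rD_t-\rD_x^2,\quad
\rG:=t\rD_x+\tfrac12x.
\]
Up to the usual equivalence, generalized symmetries are the vector fields $\eta\p_u$
with $\eta=\eta(t,x,u_0,\dots,u_n)$ and $\rM\eta=0$ \cite[Section~5.1]{olve1993}.

\begin{theorem}[{\cite[Section~6]{kova2023}}]
The solutions of $\rM\eta=0$ are exactly the finite sums
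$\eta=h(t,x)+\sum c_{kl}\rG^k\rD_x^lu$ with constant~$c_{kl}$ and $\rL h=0$.
\end{theorem}

\begin{proof}
These sums are solutions because $\rM u=0$ and $\rM$ commutes with $\rD_x$ and~$\rG$.
Conversely, let $\rM\eta=0$ and $\eta^k:=\p_{u_k}\eta$, where $\p_{u_k}:=0$ for $k<0$.
The relations $[\p_{u_k},\rD_x]=\p_{u_{k-1}}$ and $[\p_{u_k},\rD_t]=\p_{u_{k-2}}$ give
$\rM\eta^k=2\rD_x\eta^{k-1}$ for all $k\geqslant0$.
For $k=n+1$ we get $\rD_x\eta^n=0$, so $\eta^n=\theta(t)$. Moreover,
\[
\theta^{(n+1)}=\rM^{n+1}\eta^n=(2\rD_x)^{n+1}\eta^{-1}=0,
\]
and thus $\theta=\sum_{k=0}^n\theta_kt^k$ with constant~$\theta_k$.
The solution $\eta-\sum_{k=0}^n\theta_k\rG^k\rD_x^{n-k}u$ does not involve~$u_n$.
Repeating this step, we arrive at a solution that depends only on~$(t,x)$.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

Theorem~\ref{thm:Main} has been proved for arbitrary local diffeomorphisms, in both directions,
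without quoting any result on transformations of differential equations.
The structural facts collected in~\cite{popo2008} from \cite{king1998,popo2004,prok2005}
are, for the heat equation, consequences of the one identity~\eqref{eq:Second}.
Varying~$c$ gives $T=T(t)$, varying~$q$ gives $X_u=0$ and $X_x^{\,2}=T_t$, and varying~$p$ gives $U_{uu}=0$.
The three ordinary differential equations of~\cite{kova2023} are replaced by $a''=b''=0$ and a quadrature.
No sign has to be chosen, since $\gamma t+\delta$ is simply $1/X_x$.

The proof also explains why the answer is linear fractional.
The level curves of~$X$ are the trajectories of the velocity field~$v$,
and the equation $v_t+vv_x=0$ says that these trajectories are straight lines.

\end{document}
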